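# A short proof of the consistency of G-MUSIC for deterministic signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vallet, Loubaton and Mestre proved that an explicit estimator of the noise subspace, known as G-MUSIC, is consistent in the complex Gaussian information-plus-noise model, even when the number of sources grows with the dimension. We give a short, self-contained proof of this theorem and of the two eigenvalue localization theorems behind it. All the random matrix theory is contained in one lemma. We add the noise as a Brownian motion and move the spectral parameter so that the resolvent is a local martingale. A $2\times2$ Riccati equation then prevents the resolvent from blowing up, even on the real axis. So no eigenvalue crosses the spectral parameter, and the entries of the resolvent hardly move.

## 1. The theorem

Let $1\le K<M\le N$, and put $c=M/N$ and $n=M-K$. We observe the $M\times N$ matrix
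$$Y=B+W,$$
where $B$ is deterministic of rank $K$ and the entries of $W$ are independent $\mathcal{CN}(0,\sigma^2/N)$ variables. The goal is to estimate the orthogonal projection $\Pi$ onto $\ker BB^*$.

Let $0=\gamma_1=\dots=\gamma_n<\gamma_{n+1}\le\dots\le\gamma_M$ be the eigenvalues of $BB^*$. Let $\lambda_1<\dots<\lambda_M$ be those of $YY^*$, with unit eigenvectors $e_k$. They are almost surely distinct, because the discriminant is a nonzero polynomial in the real and imaginary parts of the entries of $Y$. Put $Q(z)=(YY^*-z)^{-1}$.

**The estimator.** The function
$$\hat b(z)=1+\frac{\sigma^2}{N}\sum_{l=1}^M\frac1{\lambda_l-z}$$
increases between its poles, so its zeros $\omega_l$ satisfy $\lambda_1<\omega_1<\dots<\lambda_M<\omega_M$. Define
$$h_l(z)=\frac{\sigma^2}{N}\,\frac{z+\lambda_l}{(z-\lambda_l)^2}+\sigma^2(1-c)\Big(\frac1{z-\lambda_l}-\frac1{z-\omega_l}\Big).$$
The estimator of [1] is
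$$\hat\Pi=\sum_{k=1}^M\xi_k\,e_ke_k^*,\qquad 
\xi_k=\begin{cases}1+\sum_{l>n}h_l(\lambda_k),&k\le n,\\[2pt] -\sum_{l\le n}h_l(\lambda_k),&k>n.\end{cases}\tag{1}$$

**The hypotheses.** These are phrased in terms of a deterministic probability measure $\mu$ on $[0,\infty)$, introduced in [2]. It is defined by requiring that its Stieltjes transform $m(z)=\int(s-z)^{-1}d\mu(s)$ satisfy, for $z\notin[0,\infty)$,
$$m=\frac1M\operatorname{Tr}T,\quad\text{where}\quad T=b\,(BB^*-w)^{-1},\quad b=1+\sigma^2c\,m,\quad w=zb^2-\sigma^2(1-c)b.\tag{2}$$
We use nothing about $\mu$ beyond this definition.

Let $S=\operatorname{supp}\mu$. Let $[x_1^-,x_1^+]$ be the leftmost component of $S$ (the first cluster), and let $x_2^-$ be the next point of $S$. Let $w_1^\pm$ be the limits of $w(x)$ as $x\to x_1^\pm$ from outside $S$. The assumptions of [1] are that, for $N\ge N_0$:

**(A1)** No nonzero eigenvalue of $BB^*$ lies in $[w_1^-,w_1^+]$.

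**(A2)** There are constants $t_1^-,t_1^+,t_2^-$ with $0<t_1^-<\inf_N x_1^-$ and $\sup_N x_1^+<t_1^+<t_2^-<\inf_N x_2^-$.

**Theorem 1** (Vallet, Loubaton and Mestre [1, Theorems 5, 4 and 3]). *Let $N\to\infty$, with $\sigma>0$ fixed and with $M,K,B$ depending on $N$.*

*(a) Under (A1) and (A2), $u_N^*(\hat\Pi-\Pi)u_N\to0$ almost surely for every bounded deterministic sequence $u_N\in\mathbb C^M$.*

*(b) Under (A1) and (A2), almost surely for all large $N$, we have $\lambda_1,\dots,\lambda_n\in(t_1^-,t_1^+)$ and $\lambda_{n+1}>t_2^-$.*

*(c) Suppose that a fixed interval $[a_1,a_2]$ is at distance at least $\eta>0$ from $S$ for all large $N$. Then almost surely, for all large $N$, it contains no $\lambda_k$.*

Part (a) is the main theorem. In [1] it is also assumed that $M/N$ converges to a limit in $(0,1)$ and that $\sup_N\|B\|<\infty$. We need neither assumption.

We deduce Theorem 1 from two quantitative statements. An event holds *with overwhelming probability* (w.o.p.) if, for every $p$, it fails with probability at most $C_pN^{-p}$. Constants depend only on $p$, $\sigma$ and the parameters declared fixed. An intersection of polynomially many such events again holds w.o.p. For $0<\Delta\le1$ let
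$$\mathcal D_\Delta=\{z\in\mathbb C:\ |z|\le1/\Delta,\ \operatorname{dist}(z,S\cup\{0\})\ge\Delta\}.$$
Throughout, $u$ and $v$ are deterministic unit vectors.

**Theorem 2.** *Fix $\Delta$ and $\varepsilon>0$, and let $z\in\mathcal D_\Delta$. Then w.o.p. $z$ is not an eigenvalue of $YY^*$ and*
$$|u^*(Q(z)-T(z))v|\le N^{-1/2+\varepsilon}.$$
*If $z>0$, then w.o.p. exactly $M\mu([0,z])$ of the $\lambda_k$ are smaller than $z$.*

**Theorem 3.** *Fix $\Delta$ and $\varepsilon>0$. Suppose that $M\mu([0,r])=n$ for some positive $r\in\mathcal D_\Delta$. Then w.o.p. $\|\hat\Pi\|\le C$ and*
$$|u^*(\hat\Pi-\Pi)v|\le N^{-1/2+\varepsilon}.$$

## 2. Previous work and what is new

The proof in [1] has the following parts.

1. The limit theorem and the boundary analysis of Dozier and Silverstein [2, 3], followed by a detailed description of $S$.
2. An $O(N^{-2})$ bound on $\mathbb E\frac1M\operatorname{Tr}Q-m$, polynomial in $1/\operatorname{Im}z$. It uses identities from [4], the Poincaré inequality and a stability analysis of (2).
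3. The Haagerup–Thorbjørnsen method [5], which converts that bound into eigenvalue localization.
4. A separate proof that bilinear forms of $Q$ converge.
5. An application of the argument principle to locate the $\omega_l$, and a residue computation.

Using the same machinery, Loubaton and Vallet [6] proved exact separation at every gap, and Hachem, Loubaton, Mestre, Najim and Vallet [7] proved consistency uniformly over steering vectors. A central limit theorem for the estimator is in [8]. For non-Gaussian noise, under additional hypotheses, Bai and Silverstein [9] proved the absence of outliers and Capitaine [10] proved exact separation.

Localization results are now also available from general theories: local laws for the matrix Dyson equation [11] and intrinsic freeness [12]. Quoting them moves the difficulty into their proofs. Huang and Xu [13] recently gave a dynamical proof of confinement for Dyson Brownian motion. They compare Stieltjes transforms on small complex discs transported along characteristics, while tracking the edges of the support. Their result concerns eigenvalues in the additive Hermitian setting.

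**What is new here is the proof.** Lemma 4 replaces parts 2–4, and part 1 is not needed. The lemma works directly at a real spectral parameter and gives the eigenvalue count and the bilinear forms together. We never perturb equation (2), pass from Stieltjes transforms to test functions, or study the edges of $S$. Part 5 becomes a sign check and a partial fraction expansion. The tools are Itô's formula, the exponential martingale inequality, the inequalities of Hölder and Gronwall, and textbook complex analysis. No theorem about random matrices is used.

Several ingredients are borrowed.

- The random characteristic that makes the resolvent a local martingale is due to von Soosten and Warzel [14], who control the resolvent through $\operatorname{Im}z$.
- Quadratic evolution equations for traces of two resolvents are familiar from work on characteristic flows, for example [15].
- High Schatten norms of resolvents are used to locate spectra in [12].
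- Estimation by contour integrals goes back to Mestre [16] and is used in [1].
- The bound $\operatorname{Re}b\ge\frac12$ and the mass formula in Lemma 6 appear in [6]. We reprove both in a few lines.

To my knowledge, the combination in Lemma 4 is new. It controls the flow with no imaginary part and reads off the eigenvalue count from conservation of inertia. Like the proof in [1], ours is for complex Gaussian noise.

Dividing $Y$ and $B$ by $\sigma$ rescales the spectral variables and leaves $\hat\Pi$ and $\Pi$ unchanged. **From now on $\sigma=1$.**

## 3. The martingale lemma

We use $2\times2$ block matrices acting on $\mathbb C^M\oplus\mathbb C^N$. Let $P_1,P_2$ be the projections onto the two summands. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the unnormalized Schatten norms. Define
$$X=\begin{pmatrix}0&W\\W^*&0\end{pmatrix},\qquad 
\Phi(U)=\frac{\operatorname{Tr}U_{22}}N\,P_1+\frac{\operatorname{Tr}U_{11}}N\,P_2 .$$
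For a block matrix $G$, the map $D\mapsto\Phi(GDG^*)$ preserves the span of $P_1,P_2$. In this basis its matrix is
$$R(G)=\frac1N\begin{pmatrix}\|G_{21}\|_2^2&\|G_{22}\|_2^2\\ \|G_{11}\|_2^2&\|G_{12}\|_2^2\end{pmatrix}.$$
For a $2\times2$ scalar matrix, $|\cdot|$ denotes the largest absolute row sum.

**Lemma 4.** *Fix $\kappa>0$ and $0<\varepsilon<\frac12$. Let $L_0$ be a deterministic invertible block matrix whose inverse $G_0$ satisfies*
$$\|G_0\|\le\kappa,\qquad \Big|\sum_{k\ge1}R(G_0)^k\Big|\le\kappa.$$
*Then w.o.p. the matrix $L=L_0+X+\Phi(G_0)$ is invertible and*
$$|u^*(L^{-1}-G_0)v|\le N^{-1/2+\varepsilon}.$$
*If $L_0$ is Hermitian, then w.o.p. $L$ and $L_0$ have the same number of positive eigenvalues.*

**Proof.** Put $\delta=\varepsilon/6$. We may assume that $N$ is large.

*The flow.* Realize $W$ as the value at time $1$ of a matrix $W_t$ of independent complex Brownian motions of variance $t/N$. Let $X_t$ be the corresponding block matrix. The Itô rules $dW_{ij}\,dW_{kl}=0$ and $dW_{ij}\,d\overline W_{kl}=\delta_{ik}\delta_{jl}\,dt/N$ give
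$$dX\,U\,dX=\Phi(U)\,dt.\tag{3}$$
Define $L_t$ and $G_t=L_t^{-1}$ by
$$L_t=L_0+X_t+\int_0^t\Phi(G_s)\,ds.$$
For each Brownian path this is a locally Lipschitz ordinary differential equation for $L_t-X_t$. It has a unique solution, which is adapted and exists as long as $G_t$ stays bounded. By Itô's formula and (3), the drift of $G$ cancels:
$$dG=-G\,dL\,G+G\,dX\,G\,dX\,G=-G\,dX\,G.\tag{4}$$

Put $R_t=R(G_t)$ and $\bar R_t=\sum_{k\ge1}t^{k-1}R_0^k$. On $[0,1]$ we have $\frac{d}{dt}\bar R_t=\bar R_t^2$. Since $R_0$ has nonnegative entries, we also have $|\bar R_t|\le\kappa$. Stop the flow at
$$\tau=1\wedge\inf\{t:\ \|G_t\|\ge N^\delta\ \text{ or }\ |R_t-\bar R_t|\ge1\}.$$
Up to time $\tau$, all the integrands below are bounded.

We will use the following estimate. If $U_t$ is continuous and adapted, and $\|U_t\|_2\le a$ for $t\le\tau$ with $a$ deterministic, then
$$\sup_{t\le\tau}\Big|\int_0^t\operatorname{Tr}(U\,dX)\Big|\le aN^{-1/2+\delta}\quad\text{w.o.p.}\tag{5}$$
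Indeed, the real and imaginary parts of the integral have quadratic variation at most $a^2/N$. The exponential martingale inequality therefore bounds the failure probability by $4\exp(-N^{2\delta}/4)$.

*Step 1: $R_t$ follows the Riccati equation.* For constant $D$, equations (3) and (4) show that $GDG^*$ has drift $G\,\Phi(GDG^*)\,G^*$. Applying $\Phi$ gives
$$R_t=R_0+\int_0^tR_s^2\,ds+Z_t,$$
where each entry of $Z_t$ has the form
$$-\frac2N\operatorname{Re}\int_0^t\operatorname{Tr}(GP_jG^*P_iG\,dX).$$
Since $\|GP_jG^*P_iG\|_2\le N^{1/2+3\delta}$, estimate (5) gives $\sup_{t\le\tau}|Z_t|\le4N^{-1+4\delta}$ w.o.p. For $t\le\tau$ we have $|R_t^2-\bar R_t^2|\le(2\kappa+1)|R_t-\bar R_t|$. By Gronwall's inequality, w.o.p.
$$|R_\tau-\bar R_\tau|\le4e^{2\kappa+1}N^{-1+4\delta}<1.$$

*Step 2: the Hilbert–Schmidt norm controls the growth of all higher norms.* Let $p\ge 4$ be even. Apply Itô's product rule to $\|G\|_p^p=\operatorname{Tr}(GG^*)^{p/2}$. By (4), no single factor has a drift. Each of the $\binom p2$ pairs of factors contributes a term
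$$\operatorname{Tr}(U\,dX\,V\,dX)=\operatorname{Tr}(U\Phi(V))\,dt.$$
Here $U$ and $V$ are products of $j$ and $p+2-j$ factors, each equal to $G$ or $G^*$, for some $2\le j\le p$. Hölder's inequality for Schatten norms and the log-convexity of $q\mapsto\|G\|_q^q$ give
$$|\operatorname{Tr}(U\Phi(V))|\le\frac{\|U\|_1\|V\|_1}N\le\frac{\|G\|_j^j\,\|G\|_{p+2-j}^{p+2-j}}N\le\frac{\|G\|_2^2}N\,\|G\|_p^p .$$
The number $\|G_t\|_2^2/N$ is the sum of the entries of $R_t$, so it is at most $2(\kappa+1)$ for $t\le\tau$. Hence $e^{-p^2(\kappa+1)t}\|G_t\|_p^p$, stopped at $\tau$, is a supermartingale. By Markov's inequality,
$$\mathbb P(\|G_\tau\|\ge N^\delta)\le N^{-p\delta}\,\mathbb E\|G_\tau\|_p^p\le 2\kappa^pe^{p^2(\kappa+1)}N^{1-p\delta}.$$
Since $p$ is arbitrary, Steps 1 and 2 show that w.o.p. neither stopping condition is met. Thus $\tau=1$ w.o.p.

*Step 3: conclusion.* By (4),
$$u^*(G_t-G_0)v=-\int_0^t\operatorname{Tr}(Gvu^*G\,dX),$$
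and $\|Gvu^*G\|_2\le N^{2\delta}$ up to time $\tau$. So (5) gives, w.o.p.,
$$\sup_{t\le1}|u^*(G_t-G_0)v|\le N^{-1/2+3\delta}.\tag{6}$$
Applying this also with $u=v$ equal to each coordinate vector, we get w.o.p.
$$\|L-L_1\|=\Big\|\int_0^1\Phi(G_0-G_s)\,ds\Big\|\le N^{-1/2+3\delta}.$$
We have $\|G_1\|\le N^\delta$ and $4\delta<\frac12$. So every matrix on the segment from $L_1$ to $L$ is invertible, and $\|L^{-1}-G_1\|\le2N^{-1/2+5\delta}$. Together with (6), this proves the stated bound.

If $L_0$ is Hermitian, then so is $L_t$, because $L_t^*$ solves the same equation. We have then joined $L_0$ to $L$ by a continuous path of invertible Hermitian matrices. The number of positive eigenvalues is constant along such a path. ∎

## 4. The starting point of the flow

This section is deterministic. For an $M\times N$ matrix $A$ and scalars $\alpha,\beta$, let
$$\mathcal L(A;\alpha,\beta)=\begin{pmatrix}-\alpha&A\\A^*&-\beta\end{pmatrix}.$$
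Direct multiplication shows that, whenever the inverses on the right exist,
$$\mathcal L(A;\alpha,\beta)^{-1}=\begin{pmatrix}\beta(AA^*-\alpha\beta)^{-1}&(AA^*-\alpha\beta)^{-1}A\\ A^*(AA^*-\alpha\beta)^{-1}&\alpha(A^*A-\alpha\beta)^{-1}\end{pmatrix}.\tag{7}$$

Let $\Sigma=\{s\in\mathbb R:s^2\in S\cup\{0\}\}$. For $\zeta\notin\Sigma$ with $\operatorname{Im}\zeta\ge0$, put
$$z=\zeta^2,\qquad\beta=\zeta\,b(z),\qquad\alpha=\beta-\frac{1-c}\zeta,\qquad L_0=\mathcal L(B;\alpha,\beta),\qquad\rho=\operatorname{dist}(\zeta,\Sigma).$$
Then $\alpha\beta=w(z)$. Note also that (2) can be rewritten as
$$1-\frac1b=\frac1N\sum_{k=1}^M\frac1{\gamma_k-w}.\tag{8}$$

**Lemma 5.** *The matrix $L_0$ is invertible. Write $G_0=L_0^{-1}$.*

*(i) $(G_0)_{11}=\zeta T(z)$ and $\Phi(G_0)=(\alpha-\zeta)P_1+(\beta-\zeta)P_2$.*

*(ii) $\big|\sum_{k\ge1}R(G_0)^k\big|\le\rho^{-2}$ and $\|G_0\|\le2/\rho$.*

*(iii) On all of $\mathbb C\setminus S$ we have $\operatorname{Re}b\ge\frac12$ and $w\notin\{\gamma_1,\dots,\gamma_M\}$. In particular, $T$ is holomorphic there.*

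**Proof.** Suppose first that $\operatorname{Im}\zeta>0$, which corresponds to $z\notin[0,\infty)$. The function $\zeta m(\zeta^2)$ is the Stieltjes transform of the symmetric probability measure $\tilde\mu$ whose image under $s\mapsto s^2$ is $\mu$. So $\alpha-\zeta$ and $\beta-\zeta$ are the Stieltjes transforms of
$$\nu_1=c\tilde\mu+(1-c)\delta_0\qquad\text{and}\qquad\nu_2=c\tilde\mu.$$
Both measures are carried by $\Sigma$ and have mass at most $1$. In particular $\operatorname{Im}\alpha,\operatorname{Im}\beta>0$. Thus $\alpha\beta\notin[0,\infty)$, and (7) applies.

(i) Formula (7) gives $(G_0)_{11}=\zeta T$, so $\frac1N\operatorname{Tr}(G_0)_{11}=\zeta cm=\beta-\zeta$. The matrix $B^*B$ has the eigenvalues of $BB^*$ and $N-M$ additional zeros. Using $\alpha\zeta+1-c=\beta\zeta$, we get
$$\frac1N\operatorname{Tr}(G_0)_{22}=\frac\alpha\beta(\beta-\zeta)-\frac{1-c}\beta=\alpha-\zeta.$$

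(ii) The resolvent identity gives
$$\frac{G_0-G_0^*}{2i}=G_0\big((\operatorname{Im}\alpha)P_1+(\operatorname{Im}\beta)P_2\big)G_0^*.\tag{9}$$
Apply $\Phi$ and use (i). With $\mathbf 1=(1,1)^{\mathsf T}$ and $y=(\operatorname{Im}\alpha,\operatorname{Im}\beta)^{\mathsf T}/\operatorname{Im}\zeta$, the result is
$$y=\mathbf 1+R(G_0)\,y.$$
Moreover $y_j=1+\int|s-\zeta|^{-2}d\nu_j(s)\in[1,1+\rho^{-2}]$. All entries are nonnegative, so iteration gives, entrywise,
$$\sum_{k\ge1}R(G_0)^k\mathbf 1\le y-\mathbf 1\le\rho^{-2}\mathbf 1.$$

For the second bound, (9) shows that $\zeta\mapsto u^*G_0u$ maps the upper half-plane to itself. Also $\zeta\,u^*G_0u\to-1$ as $\zeta\to i\infty$. By Nevanlinna's representation theorem, this function is the Stieltjes transform of a probability measure. Summing over an orthonormal basis containing $u$ gives $\operatorname{Tr}G_0$, which by (i) is the transform of $N(\nu_1+\nu_2)$. So each of these probability measures is carried by $\Sigma$. Hence $|u^*G_0u|\le1/\rho$ for every unit vector $u$, which implies $\|G_0\|\le2/\rho$.

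(iii) By (ii), the spectral radius of $R(G_0)$ is less than $1$. By (7),
$$\|(G_0)_{12}\|_2^2=\|(G_0)_{21}\|_2^2=\sum_k\frac{\gamma_k}{|\gamma_k-w|^2},\qquad 
\|(G_0)_{11}\|_2\,\|(G_0)_{22}\|_2\ge\sum_k\frac{|w|}{|\gamma_k-w|^2}.$$
The larger eigenvalue of $R(G_0)$ is $\frac1N\big(\|(G_0)_{12}\|_2^2+\|(G_0)_{11}\|_2\|(G_0)_{22}\|_2\big)$. Therefore (8) gives
$$\Big|1-\frac1b\Big|\le\frac1N\sum_k\frac{\gamma_k+|w|}{|\gamma_k-w|^2}<1,$$
which means that $\operatorname{Re}b>\frac12$. Now let $z$ tend to a real point $x\notin S$. We get $b(x)\ge\frac12$. The right side of (8) stays bounded, so $w(x)$ is not one of the $\gamma_k$.

Finally, the bound on $\|G_0\|$ shows that $L_0$ remains invertible at real $\zeta\notin\Sigma$. Statements (i) and (ii) extend to such $\zeta$ by continuity; for the series, pass to the limit in each partial sum. ∎

Next, put
$$h=\frac{w'}b=b+2zb'-(1-c)\frac{b'}b.\tag{10}$$

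**Lemma 6.** *Let $r>0$ with $r\notin S$, and let $\Gamma$ be the positively oriented circle $|z|=r$. Then*
$$-\frac1{2\pi i}\oint_\Gamma T\,h\,dz$$
*is the spectral projection of $BB^*$ for the eigenvalues smaller than $w(r)$. Its rank is*
$$\#\{k:\gamma_k<w(r)\}=M\mu([0,r]).\tag{11}$$

**Proof.** We have $-Th=(w-BB^*)^{-1}w'$. So on the $\gamma_k$-eigenspace, the integral equals the winding number of $w(\Gamma)$ around $\gamma_k$. By (8), $\operatorname{Im}w$ has the sign of $\operatorname{Im}b$, which is the sign of $\operatorname{Im}z$. Also $w(-r)<0$, since $b(-r)>0$. Thus $w(\Gamma)$ runs from $w(r)$ through the upper half-plane to a negative number, and returns through the lower half-plane. Its winding number around $\gamma_k\ge0$ is $1$ if $\gamma_k<w(r)$, and $0$ otherwise.

To find the rank, take the trace and use
$$\frac{\operatorname{Tr}T}N\,h=(b-1)h=cm+\frac d{dz}\Big[z(b-1)^2-(1-c)(b-\log b)\Big].$$
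The bracket is single-valued because $\operatorname{Re}b>0$, so its derivative integrates to zero. The remaining term gives $-\frac{M}{2\pi i}\oint_\Gamma m\,dz=M\mu([0,r])$. ∎

## 5. Proofs of the theorems

Since $\varepsilon$ is arbitrary, we may take it small and ignore constant factors in front of $N^{-1/2+\varepsilon}$.

### Proof of Theorem 2

Write $z=\zeta^2$ with $\operatorname{Im}\zeta\ge0$, choosing $\zeta>0$ if $z>0$. Let $s$ be a point of $\Sigma$ nearest to $\zeta$. Since $0\in\Sigma$, we have $\rho\le|\zeta|$, and so
$$\Delta\le|s^2-\zeta^2|\le3\rho|\zeta|\le3\rho\,\Delta^{-1/2}.$$
Thus $\rho\ge\Delta^{3/2}/3$. By Lemma 5(ii), Lemma 4 applies to $L_0$, with $\kappa$ depending only on $\Delta$. We record for later that $\|T(z)\|\le\|G_0\|/|\zeta|\le2/\rho^2$.

By Lemma 5(i),
$$L=L_0+X+\Phi(G_0)=\mathcal L(Y;\zeta,\zeta).$$
This matrix is invertible exactly when $z$ is not an eigenvalue of $YY^*$. By (7), the upper left block of $L^{-1}-G_0$ is then $\zeta(Q(z)-T(z))$. Since $|\zeta|\ge\Delta^{1/2}$, the first assertion follows from Lemma 4.

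Now let $z>0$. Then $\alpha$ is real, and $\beta>0$ by Lemma 5(iii). For any real $\alpha$ and positive $\beta$, taking a Schur complement shows that $\mathcal L(A;\alpha,\beta)$ is congruent to
$$\beta^{-1}(AA^*-\alpha\beta)\oplus(-\beta I_N).$$
So $L$ has $\#\{k:\lambda_k>z\}$ positive eigenvalues, and $L_0$ has $\#\{k:\gamma_k>w(z)\}$. By Lemma 4 these numbers agree w.o.p. Now use (11). ∎

### Proof of Theorem 3

Let $\Gamma$ be the circle $|z|=r$. The projection in Lemma 6 has rank $n$, so it is $\Pi$:
$$\Pi=-\frac1{2\pi i}\oint_\Gamma T\,h\,dz.\tag{12}$$
Define $\hat h$ by replacing $b$ with $\hat b$ on the right side of (10). We show that $u^*Qv\,\hat h$ is close to $u^*Tv\,h$ on $\Gamma$, and that integrating $Q\hat h$ gives $\hat\Pi$.

*The integrands are close.* The annulus $\big||z|-r\big|\le\Delta/2$ lies in $\mathcal D_{\Delta/2}$, so $\|T\|\le C$ there. Theorem 2, applied at the two points $r\pm\Delta/2$, shows that w.o.p.
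$$\lambda_n<r-\Delta/2,\qquad\lambda_{n+1}>r+\Delta/2.$$
On this event, $Q$, $T$ and their derivatives are bounded by a constant on the smaller annulus $\mathcal A=\{z:\big||z|-r\big|\le\Delta/4\}$.

Apply Theorem 2 at the $O(N^2)$ points of a $1/N$-net of $\mathcal A$, both to the pair $u,v$ and to each diagonal entry. Since $\hat b-b=\frac1N\operatorname{Tr}(Q-T)$, w.o.p.
$$\sup_{\mathcal A}\big(|u^*(Q-T)v|+|\hat b-b|\big)\le CN^{-1/2+\varepsilon}.\tag{13}$$
Cauchy's estimate gives the same bound for $\hat b'-b'$ on $\Gamma$. On $\Gamma$ the functions $b,b'$ are bounded and $\operatorname{Re}b\ge\frac12$. Hence, for large $N$,
$$\operatorname{Re}\hat b\ge\tfrac14,\qquad|h|\le C,\qquad|\hat h-h|\le CN^{-1/2+\varepsilon}\qquad\text{on }\Gamma.\tag{14}$$

*The integral is the estimator.* The function $\hat b$ increases on $(\lambda_n,\lambda_{n+1})$, and $\hat b(r)>0$. Therefore $\omega_n<r$. So $\lambda_l$ and $\omega_l$ lie inside $\Gamma$ for $l\le n$, and outside $\Gamma$ for $l>n$.

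From the definition of $\hat b$ and the factorization $\hat b(z)=\prod_l\frac{z-\omega_l}{z-\lambda_l}$, we get
$$\hat b+2z\hat b'=1+\frac1N\sum_l\frac{z+\lambda_l}{(z-\lambda_l)^2},\qquad
-\frac{\hat b'}{\hat b}=\sum_l\Big(\frac1{z-\lambda_l}-\frac1{z-\omega_l}\Big).$$
Thus $\hat h=f+g$, where $f=1+\sum_{l>n}h_l$ and $g=\sum_{l\le n}h_l$. The function $f$ is holomorphic on and inside $\Gamma$. The function $g$ is holomorphic on and outside $\Gamma$, and vanishes at infinity. By Cauchy's formula,
$$\frac1{2\pi i}\oint_\Gamma\frac{\hat h(z)}{z-\lambda_k}\,dz=\begin{cases}f(\lambda_k),&k\le n,\\-g(\lambda_k),&k>n.\end{cases}$$
This is exactly the weight $\xi_k$ in (1). Hence
$$\hat\Pi=-\frac1{2\pi i}\oint_\Gamma Q\,\hat h\,dz.$$
The integrand is bounded, so $\|\hat\Pi\|\le C$. Subtracting (12) and using (13) and (14) gives the bound on $u^*(\hat\Pi-\Pi)v$. ∎

### Proof of Theorem 1

By the Borel–Cantelli lemma, an event that holds w.o.p. holds almost surely for all large $N$.

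Assume (A1) and (A2). We first show that the first cluster has mass $n/M$. For $0<x<x_1^-$, formula (11) gives $w(x)\le\gamma_1=0$. So $w_1^-\le0$, and (A1) forces $\gamma_{n+1}>w_1^+$. Hence $w(x)<\gamma_{n+1}$ for $x$ slightly larger than $x_1^+$. For such $x$, the count $\#\{k:\gamma_k<w(x)\}$ is either $0$ or $n$. By (11) it equals $M\mu([0,x])$, which is positive. Therefore
$$M\mu([0,x])=n\qquad\text{for all }x\in(x_1^+,x_2^-).$$

By (A2), the points $t_1^-,t_1^+,t_2^-$ lie in $\mathcal D_\Delta$ for some $\Delta$ independent of $N$. Theorem 3 with $r=t_1^+$ gives (a). Theorem 2 at these three points gives the eigenvalue counts $0$, $n$ and $n$, which is (b).

For (c), there is nothing to prove if $a_2<0$. If $a_1>0$, apply Theorem 2 at $a_1$ and $a_2$: neither point is an eigenvalue, and the two counts agree. If $a_1\le0\le a_2$, apply it at $a_2+\eta/2$, where the count is $0$. ∎

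**Remark (uniform consistency).** Let $a(\theta)$, $\theta\in[-\pi,\pi]$, be deterministic unit vectors whose Lipschitz constant in $\theta$ is at most a fixed power of $N$. The steering vectors of a uniform linear array are an example. Apply Theorem 3 on a polynomially fine grid, and use $\|\hat\Pi\|\le C$ between grid points. Under (A1) and (A2) this gives, w.o.p.,
$$\sup_\theta\big|a(\theta)^*(\hat\Pi-\Pi)a(\theta)\big|\le N^{-1/2+\varepsilon}.$$
This recovers, with a rate, the uniform consistency that was left open in [1] and proved in [7].

## References

1. P. Vallet, P. Loubaton, X. Mestre, *Improved subspace estimation for multivariate observations of high dimension: the deterministic signals case*, IEEE Trans. Inform. Theory 58 (2012), 1043–1068. arXiv:1002.3234.
2. R. B. Dozier, J. W. Silverstein, *On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices*, J. Multivariate Anal. 98 (2007), 678–694.
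3. R. B. Dozier, J. W. Silverstein, *Analysis of the limiting spectral distribution of large dimensional information-plus-noise type matrices*, J. Multivariate Anal. 98 (2007), 1099–1122.
4. J. Dumont, W. Hachem, S. Lasaulce, P. Loubaton, J. Najim, *On the capacity achieving covariance matrix for Rician MIMO channels: an asymptotic approach*, IEEE Trans. Inform. Theory 56 (2010), 1048–1069.
5. U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group*, Ann. of Math. 162 (2005), 711–775.
6. P. Loubaton, P. Vallet, *Almost sure localization of the eigenvalues in a Gaussian information plus noise model. Application to the spiked models*, Electron. J. Probab. 16 (2011). arXiv:1009.5807.
7. W. Hachem, P. Loubaton, X. Mestre, J. Najim, P. Vallet, *Large information plus noise random matrix models and consistent subspace estimation in large sensor networks*, Random Matrices Theory Appl. 1 (2012). arXiv:1106.5119.
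8. P. Vallet, X. Mestre, P. Loubaton, *A CLT for an improved subspace estimator with observations of increasing dimensions*, arXiv:1502.02501.
9. Z. Bai, J. W. Silverstein, *No eigenvalues outside the support of the limiting spectral distribution of information-plus-noise type matrices*, Random Matrices Theory Appl. 1 (2012), 1150004.
10. M. Capitaine, *Exact separation phenomenon for the eigenvalues of large information-plus-noise type matrices. Application to spiked models*, Indiana Univ. Math. J. 63 (2014). arXiv:1301.3940.
11. J. Alt, L. Erdős, T. Krüger, D. Schröder, *Correlated random matrices: band rigidity and edge universality*, Ann. Probab. 48 (2020). arXiv:1804.07744.
12. A. S. Bandeira, M. T. Boedihardjo, R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023), 419–487.
13. J. Huang, S. Xu, *Support of Dyson Brownian motion*, arXiv:2609.01770.
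14. P. von Soosten, S. Warzel, *Random characteristics for Wigner matrices*, Electron. Commun. Probab. 24 (2019). arXiv:1906.10677.
15. G. Cipolloni, L. Erdős, J. Henheik, O. Kolupaiev, *Eigenvector decorrelation for random matrices*, arXiv:2410.10718.
16. X. Mestre, *Improved estimation of eigenvalues and eigenvectors of covariance matrices using their sample estimates*, IEEE Trans. Inform. Theory 54 (2008), 5113–5129.
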